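\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{Analysis of the High-Order Dynamics of Simple Liquids: Exact Asymptotics of the Recurrent Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the recurrent relation approach, the continued fraction for the dynamic structure factor $S(k,\omega)$ is often closed by postulating that the frequency parameters $\Delta_n(k)$ stop changing beyond some order. We derive their high-order behavior from Newton's equations. The system consists of $N$ particles in a periodic box, with an analytic pair potential whose core is $r^{-\nu}$, $\nu\ge12$; the Lennard-Jones fluid is included. For every fixed $N\ge2$, density, temperature and nonzero wave-vector we prove that (i) $\Delta_n(k)$ grows as $n^{3+2/\nu}$, with an explicit coefficient independent of $N$, $k$ and the density, (ii) the ratio of neighboring parameters tends to one and the high-order relaxation functions take the Bessel form, and (iii) the closure imposed at order $n$ reproduces the locally averaged $S(k,\omega)$ with vanishing relative error on all but a vanishing fraction of its frequency band.
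\end{abstract}

\maketitle

\section{Introduction}

Inelastic scattering of neutrons and X-rays gives access to the collective motion of atoms in a liquid through the dynamic structure factor $S(k,\omega)$. A dense liquid has no small parameter, so theories of this function often start from the exact continued fraction of Mori \cite{Mori}, or from the equivalent recurrent relation approach (RRA) of Lee \cite{Lee}. The coefficients of the fraction are the frequency parameters $\Delta_n(k)$. They are static averages, but they involve more and more particles as $n$ increases. Only the first few can be evaluated, and the others have to be guessed.

A successful guess was made by Mokshin, Yulmetyev, Khusnutdinoff and H\"anggi \cite{MYKH}. From X-ray data on liquid aluminium they found that the ratio $\delta_n=\Delta_{n+1}/\Delta_n$ is close to one at $n=4$, and they set $\delta_n=1$ for all $n\ge4$. The high-order relaxation functions then become Bessel functions, and $S(k,\omega)$ is obtained in closed form. This equalization of time scales has since been developed into a general scheme \cite{Mokshin} and applied to velocity correlations \cite{IMB} and to plasmas \cite{MFT}. Its support comes from comparison with experiment and simulation.

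The numbers $\sqrt{\Delta_n}$ are also known as Lanczos coefficients. Parker \textit{et al.} conjectured that they grow linearly in generic lattice systems \cite{Parker}. If the spectrum is \emph{assumed} to have a regular exponential-type density, their asymptotics follows from the proof of Freud's conjecture \cite{LMS}. Recent work obtains refinements and the semicircle form of the high-order spectra, again from assumptions on the spectrum \cite{Lunt,Murugan}. For a liquid these assumptions are unverified, and it is not even known that the spectrum has a density. The method of Landau and Teller does give the high-frequency decay produced by isolated collisions \cite{LT,BCG,Teubner}. However, the individual $\Delta_n$ depend on the fine structure of the spectrum as well as on its decay.

Here we determine the asymptotics of the individual $\Delta_n(k)$ for an interacting $N$-particle fluid, with no assumption on its dynamics or its spectrum. The postulate of reference \cite{MYKH} thereby becomes a theorem in the form $\delta_n\to1$, the constant sequence is replaced by the exact growth law, and the closure acquires a convergence statement. We are not aware of an earlier proof of any of these facts for an interacting fluid.

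Section \ref{frame} introduces the system and states the results. Section \ref{reg} contains the proofs, which proceed from the motion in complex time to the spectrum and then to the parameters $\Delta_n(k)$. Section \ref{concl} discusses the scope of the results.

\section{Theoretical framework}\label{frame}

We take $N\ge2$ classical particles of mass $m$ in a periodic cubic box, in canonical equilibrium at the temperature $T=1/(k_B\beta)$. The pair potential is periodic, has the symmetry of the cube, and is real analytic except at coinciding positions, near which
\begin{equation}
u(\mathbf r)=u_c\,r^{-\nu}+v(r)+u_{\rm reg}(\mathbf r),\qquad u_c>0,\quad \nu\ge12 .
\label{pot}
\end{equation}
Here $u_{\rm reg}$ is real analytic. The function $v$ is holomorphic for small $|r|$ with $|\arg r|<\pi$, and is $O(|r|^{-\nu'})$ there for some $0\le\nu'<\nu$. The periodic sum of the Lennard-Jones potential is of this type.

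For a wave-vector $\mathbf k\ne0$ allowed by the box, let $A=N^{-1/2}\sum_j\e^{i\mathbf k\cdot\mathbf r_j}$ and $S(k)=\langle|A|^2\rangle$. The argument $k$ is usually omitted below. The RRA defines
\begin{equation}
f_0=A,\quad f_1=\dot f_0,\quad f_{n+1}=\dot f_n+\Delta_nf_{n-1},\qquad
\Delta_n=\frac{\langle|f_n|^2\rangle}{\langle|f_{n-1}|^2\rangle}.
\end{equation}
The Boltzmann factor makes all these averages finite. Starting from $a^{(0)}(t)=\langle A(t)A^*\rangle/S(k)$, the relaxation functions of higher order are given in Laplace form by
\begin{equation}
\widetilde a^{(n)}(z)=[z+\Delta_{n+1}\widetilde a^{(n+1)}(z)]^{-1}.
\label{chain}
\end{equation}

We write $a^{(0)}(t)=\int\e^{i\omega t}d\mu(\omega)$. Thus $d\mu=S(k,\omega)d\omega/S(k)$ is an even probability measure, which we allow to be singular. Its orthonormal polynomials obey
\[
\omega p_n=\sqrt{\Delta_{n+1}}\,p_{n+1}+\sqrt{\Delta_n}\,p_{n-1}.
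\]
Likewise, $a^{(n)}$ is the Fourier transform of an even probability measure with the coefficients $\Delta_{n+1},\Delta_{n+2},\ldots$

The \emph{closure of order $n$} replaces every $\Delta_j$ with $j>n$ by $\Delta_n$. On the band $|\omega|<2\sqrt{\Delta_n}$ its spectrum is given by the classical Tur\'an determinant formula \cite{MNT},
\begin{equation}
S_n(k,\omega)=\frac{S(k)}{2\pi\Delta_n}\,
\frac{\sqrt{4\Delta_n-\omega^2}}{p_n^2-\omega\,p_np_{n-1}/\sqrt{\Delta_n}+p_{n-1}^2}.
\label{Sn}
\end{equation}
For $n=4$ this is the model of reference \cite{MYKH}. The closure leaves $p_0,\ldots,p_n$ orthonormal. Since it may also have isolated lines outside the band, this gives
\begin{equation}
\int_{\rm band}p_j^2\,S_n\,d\omega\le S(k),\qquad j\le n.
\label{mass}
\end{equation}

Let us introduce the constants
\[
\alpha=\frac12+\frac1\nu,\qquad \theta=\frac1{1+\alpha},\qquad
\Lambda=\frac{\sqrt\pi\,\Gamma(\theta/2)}{\Gamma[(1+\theta)/2]}
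\]
and the collision time at energy $E$,
\begin{equation}
\tau(E)=\tau_*\sqrt{\frac mE}\Big(\frac{u_c}E\Big)^{1/\nu},\qquad
\tau_*=\frac12\int_0^1\frac{y^{\nu/2}dy}{\sqrt{1-y^\nu}}=\frac{\sqrt\pi\,\Gamma(\alpha)}{2\Gamma(1/\nu)} .
\label{tau}
\end{equation}
The sign $\sim$ means that the ratio tends to one. For fixed $N$, volume, $T$ and $\mathbf k$, the following statements hold as $n\to\infty$.

(i) \emph{The frequency parameters obey}
\begin{equation}
\Delta_n(k)\sim\frac{[(1-\theta)\Lambda\,n]^{3+2/\nu}}{16\,\alpha^2\,\tau^2(k_BT)} .
\label{main}
\end{equation}

(ii) \emph{The time scales equalize, $\delta_n(k)\to1$, and, uniformly for bounded $t$,}
\begin{equation}
a^{(n)}\big(t/\sqrt{\Delta_{n+1}}\big)\to J_1(2t)/t .
\label{bessel}
\end{equation}

(iii) \emph{Let $\overline S(k,\omega)$ be the mean of the true spectrum over $[\omega,\omega+h(\omega)]$, where $h(\omega)/\omega^{1-\theta}\to0$ sufficiently slowly as $\omega\to\infty$. For every $\epsilon>0$, the fraction of the band $0<\omega<2\sqrt{\Delta_n}$ on which}
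\begin{equation}
\big|S_n(k,\omega)/\overline S(k,\omega)-1\big|>\epsilon
\end{equation}
\emph{tends to zero.}

In the proofs we put $m=u_c=1$. For complex vectors the dot product is bilinear, while $|\cdot|$ is the Hermitian norm. The letter $C$ denotes positive constants that may change from line to line, and $\asymp$ means equality up to such factors.

\section{High-order dynamics and its features}\label{reg}

\subsection{Motion in imaginary time}\label{imag}

High frequencies come from the singularities of the trajectories in complex time. We first show that, at a given energy, no group of particles reaches a singularity as quickly as a pair colliding head-on.

Consider particles in free space with the potential energy $\sum_j\rho_j^{-\nu}$, where $j$ runs over an arbitrary set of pairs, $\mathbf r_j$ is the separation of the pair, and $\rho_j=\sqrt{\mathbf r_j\cdot\mathbf r_j}$. Take real initial data of total energy one. Call them \emph{exceptional} if the whole energy is the potential energy of a single pair. Along $t=is$ that pair then collapses at $s=\tau_*$, by equation (\ref{tau}).

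\emph{For all other initial data the motion is regular on the closed segment $0\le s\le\tau_*$, and $|\arg\rho_j|<3\pi/4$ there.}

To prove this, we may assume that the set of pairs is not empty. Let $u_j$ be the initial pair energies, $u_1$ the largest of them, $U'$ the sum of the others, and $K$ the initial kinetic energy. Put $\gamma=K+U'\in(0,1)$ and $c=1-\gamma/4$. The comparison function $Y(s)$ is defined by
\[
Y''=-2\nu c\,Y^{-\nu-1},\qquad Y(0)=1,\quad Y'(0)=0 .
\]
It satisfies $Y'^2=4c(Y^{-\nu}-1)$ and $D\equiv1-Y\ge\nu cs^2$. Moreover,
\[
\tau_*-\sqrt c\,s=\frac12\int_0^Y\frac{y^{\nu/2}dy}{\sqrt{1-y^\nu}}\le\tau_*Y^{1+\nu/2},
\]
so that for $s\le\tau_*$
\begin{equation}
Y^{1+\nu/2}\ge1-\sqrt c\ge\gamma/8 .
\label{Ymin}
\end{equation}

Let $d_j\ge1$ be the initial length of $\mathbf r_j$. Split $\mathbf r_j/d_j=(x_j,\mathbf y_j)$ into the components along and across its initial direction. With $\kappa=15/13$, we claim that
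\begin{equation}
\re x_j>0,\qquad |x_j|^2-\kappa|\mathbf y_j|^2\ge Y^2\qquad\text{for all }j .
\label{claim}
\end{equation}
This claim implies the statement above, since $\rho_j=d_jx_j\sqrt{1+\mathbf y_j\cdot\mathbf y_j/x_j^2}$.

Suppose that (\ref{claim}) holds on $[0,s]$, and let $\eta_j=|\mathbf y_j/x_j|$. The force of pair $j$ has norm at most $\nu u_j|x_j|^{-\nu-1}(1-\eta_j^2)^{-(\nu+3)/2}$. Since $(\nu+3)/(\nu+1)\le\kappa$, Bernoulli's inequality bounds this by $\nu u_jY^{-\nu-1}$. The acceleration of $\mathbf r_j$ contains its own force twice and every other force at most once. Hence
\begin{equation}
\mathbf r_j=\mathbf r_j(0)+is\mathbf v_j+\boldsymbol\xi_j,\qquad
|\mathbf v_j|^2\le4K,\qquad |\boldsymbol\xi_j|\le\frac{c_j}{c}D,\qquad c_j=\frac{u_1+U'+u_j}2 .
\label{disp}
\end{equation}
Note that $c-c_j\ge c-c_1=(3K+U')/4$. A Taylor expansion at $s=0$ gives
\[
|x_j|^2-\kappa|\mathbf y_j|^2-Y^2\ge[2\nu(c-c_j)-4\kappa K]s^2+O(s^3),
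\]
so (\ref{claim}) holds strictly for small $s>0$. By continuity it suffices to show that, if it holds on $[0,s]$ with $0<s\le\tau_*$, then it holds strictly at $s$. The condition $\re x_j>0$ is immediate from (\ref{disp}).

\emph{Pairs $j\ne1$.} Put $K'=3K/(4c)$, $p=(1+6K')/7$ and $q=\gamma^{1/\nu}\ge1/d_j$. From $u_j\le\min(u_1,U')\le(5u_1+2U')/7$ we get $c_j/c\le1-p$. Therefore
\[
a\equiv|\boldsymbol\xi_j|/d_j\le(1-p)qD,\qquad
\sigma^2\equiv s^2|\mathbf v_j|^2/d_j^2\le\tfrac49K'q^2D .
\]
Equation (\ref{Ymin}) gives $Y\ge8^{-1/7}q^2\ge0.74q^2$. Then $qD\le q-0.74q^3\le0.45$, and consequently $1-(1+\kappa)a\ge p$.

Let $a_\parallel$ and $a_\perp$ be the norms of the two components of $\boldsymbol\xi_j/d_j$. We have $(1-a_\parallel)^2\ge(1-a)^2+(1-a)a_\perp^2/a$, the last term being absent if $a=0$. Minimization over $a_\perp$ yields
\[
|x_j|^2-\kappa|\mathbf y_j|^2\ge(1-a_\parallel)^2-\kappa(\sigma+a_\perp)^2
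\ge(1-a)^2-\frac{\kappa(1-a)\sigma^2}{1-(1+\kappa)a} .
\]
Since $1-a\ge Y+pD$, the right side exceeds $Y^2$ by at least
\[
2pDY-\kappa\sigma^2/p\ge(q^2D/p)(1.48p^2-0.52K').
\]
This is positive, because $p>0$ and $p^2\ge24K'/49$.

\emph{The pair $j=1$.} We omit the index and put $W=D/Y$ and $\varepsilon=(3K+U')/(4c)\le\gamma$. By (\ref{disp}),
\[
\re x\ge Y(1+\varepsilon W),\qquad |(x,\mathbf y)|\le1+2Ks^2+c_1D/c\le1+D\le1/Y .
\]
The pair's own force is central, so it does not change $\mathbf M=x\mathbf y'-x'\mathbf y$. Thus $|\mathbf M'|\le\nu U'Y^{-\nu-2}$ and $|\mathbf M|\le2\sqrt K+U'|Y'|/(2cY)$. Also $W'\ge2\sqrt{\nu cW}/Y^2$, whence $\int_0^sY^{-2}ds\le\sqrt{W/(\nu c)}$. We integrate $(\mathbf y/x)'=\mathbf M/x^2$ and apply the Cauchy--Schwarz inequality:
\[
\eta^2\le\Big[2\sqrt{\frac{KW}{\nu c}}+\frac{U'W}{2c}\Big(1+\frac W2\Big)\Big]^2
\le\varepsilon W\Big[\frac{16}{3\nu}+\frac{\gamma W}{c}\Big(1+\frac W2\Big)^2\Big].
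\]
By (\ref{Ymin}), $\gamma\le\min\{1,8(1+W)^{-7}\}$. We use the first bound for $W\le0.35$ and the second for $W\ge0.35$, where the resulting expressions decrease. This gives $\gamma W\le0.35$ and $\gamma W(1+W/2)^2\le0.49$. With $c\ge3/4$ and $\varepsilon W\le0.35$ we obtain
\[
\kappa\eta^2\le1.27\,\varepsilon W<1.28\,\varepsilon W\le1-(1+\varepsilon W)^{-2}.
\]
Hence $|x|^2(1-\kappa\eta^2)>Y^2$, which completes the proof of (\ref{claim}).

\subsection{Hard collisions in the fluid}\label{hard}

We return to the periodic system. On a trajectory of total energy $E$ we scale lengths by $\ell=E^{-1/\nu}$, times by $E^{-\alpha}$ and energies by $E$.

Any sequence of phase points with $E\to\infty$ has a subsequence along which the scaled velocities converge and each scaled separation either converges or tends to infinity. In the first case the scaled pair potential tends to $\rho^{-\nu}$, locally uniformly for $|\arg\rho|<\pi$. In the second case it tends to zero, uniformly for bounded complex displacements. The limit is therefore a system of the kind treated in section \ref{imag}. The motions converge along every compact path in complex time on which the limiting motion is regular and $|\arg\rho_j|<\pi$. We refer to this as compactness.

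Call a real time a \emph{hard collision} if the scaled distance of some pair has a local minimum there with $\rho^{-\nu}>1-\eta$. As $\eta\to0$ and $E\to\infty$, the state at a hard collision tends to the exceptional one. For small $\eta$ and large $E$, distinct hard collisions are thus at least one scaled time unit apart.

Place such a collision at $t=0$ and write $\mathbf r=\rho\hat{\mathbf r}$ for the pair. Its equation of motion is
\[
\ddot{\mathbf r}=-2\phi'(\rho)\hat{\mathbf r}+\mathbf G,\qquad \phi=\rho^{-\nu}+E^{-1}v(\ell\rho).
\]
The force $\mathbf G$, and the accelerations of the pair's center of mass and of the other particles, are small holomorphic functions of the positions, even near $\mathbf r=0$. With $\mathbf L=\mathbf r\times\dot{\mathbf r}$ and $\mathcal E=\dot{\mathbf r}\cdot\dot{\mathbf r}/4+\phi$, we have
\begin{equation}
\frac{dt}{d\rho}=\frac{\rho^{\nu/2}}{2i}\Big[\rho^\nu(\phi-\mathcal E)+\tfrac14\rho^{\nu-2}\,\mathbf L\cdot\mathbf L\Big]^{-1/2},\quad
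\frac{d\hat{\mathbf r}}{dt}=\frac{\mathbf L\times\hat{\mathbf r}}{\rho^2},\quad
\dot{\mathbf L}=\mathbf r\times\mathbf G,\quad
\dot{\mathcal E}=\tfrac12\dot{\mathbf r}\cdot\mathbf G .
\label{radial}
\end{equation}

Take $\rho$ as the independent variable in the half-disc $\re\rho>0$, $|\rho|\le1/2$. The unknowns are $t$, $\hat{\mathbf r}$, $\mathbf L$, $\mathcal E$ and the remaining positions and velocities. Their equations have holomorphic right-hand sides which stay bounded as $\rho\to0$ and are uniformly close to those of an isolated pair. The solution started at $\rho=1/2$ therefore exists on the whole half-disc and stays close to the head-on solution $\mathbf L=0$, $\mathcal E=1$. It has limits $t_l$, $\hat{\mathbf r}_l$ at $\rho=0$, where $l$ labels the collision. Integration of (\ref{radial}) gives
\[
(\nu+2)\,i(t-t_l)=\rho^{1+\nu/2}\big[1+O(|\rho|^{a'})\big],\qquad a'=\min(1,\nu-\nu').
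\]
The range $|\arg i(t-t_l)|\le\pi$ corresponds, to leading order, to $|\arg\rho|\le2\pi/(\nu+2)$. By Rouch\'e's theorem the relation can be inverted in a disc $|t-t_l|<d$, cut vertically upward from $t_l$. The radius $d<\tau_*$ is the same for all hard collisions.

Now fix $\eta$ so small that, for large $E$, we have $|t_l-i\tau_*|<d/10$ and the motion is regular for $|\re t|\le d/2$, $0\le\im t\le\tau_*-d/2$. Then all vertical lines with $|\re t|\le d/2$, except the one through $t_l$, reach the height $\tau_*+d/2$.

Next consider real times farther than $d/2$ from every hard collision. The states at such times cannot tend to the exceptional one, since a hard collision would then occur nearby. By compactness and section \ref{imag}, the vertical lines above them reach a common height greater than $\tau_*$, with bounded displacements.

We now restore the original units. There are $E_0,\delta_0>0$ such that, for $E\ge E_0$, the function $A(t)$ is holomorphic and uniformly bounded in the strip $0\le\im t\le(1+\delta_0)\tau(E)$, cut upward from the points $t_l$. A pair with center of mass $\mathbf R$ contributes $2\e^{i\mathbf k\cdot\mathbf R}\cos(\mathbf k\cdot\mathbf r/2)$ to $\sqrt NA$. Between $t_l$ and $t$, this center and the other particles move by $O(\ell\sigma)$, where $\sigma=|t-t_l|/\tau(E)$. Expanding the cosine, we find on both banks of the cut
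\begin{equation}
A(t)-A(t_l)=[i(t-t_l)]^\zeta\big\{B_l+O(\sigma^{a}+E^{1/\nu}\sigma^{1-\zeta})\big\},\qquad \zeta=\frac4{\nu+2},
\label{branch}
\end{equation}
with some $a>0$, $|B_l|\asymp|\mathbf k\cdot\hat{\mathbf r}_l|^2$ and $1\le|\hat{\mathbf r}_l|\le C$.

The branch points have the following features, where $\tau=\tau(E)$.

(a) \emph{Their real parts are at least $\tau$ apart, $\im t_l\ge\tau/2$, and $\im t_l\ge[1-o(1)]\tau$ uniformly as $E\to\infty$.} The first two bounds hold by construction. The third follows by compactness at the time $\re t_l$, because no limiting motion is singular below $\tau_*$.

(b) \emph{For every $M$ there is $\delta>0$ such that, for large $E$, the points with $\im t_l\le(1+\delta)\tau$ have real parts at least $M\tau$ apart.} Indeed, if $\im t_l/\tau\to1$, section \ref{imag} forces the state at $\re t_l$ to tend to the exceptional one. The limiting head-on motion passes through that state only once.

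(c) \emph{For every $\delta>0$ and large $E$, the following event has probability at least $\e^{-(1+2\delta)\beta E}$: the energy $H$ lies in $[E,(1+\delta)E]$, and $|t_l-i\tau(H)|<\delta\tau(H)$ for some $l$.} To see this, take velocities bounded by one and a pair with $r^{-\nu}/E\in[1+\delta/3,1+2\delta/3]$, and keep all other distances bounded below. These states tend to the exceptional one and fill a phase volume of order $E^{-3/\nu}$.

\subsection{High-frequency spectrum}\label{spec}

The balance between the Boltzmann factor and the Fourier amplitude of a collision is described by the Landau--Teller exponent \cite{LT,Teubner},
\begin{equation}
Q(\omega)=\min_E\,[\beta E+2\omega\tau(E)]=\frac{[2\alpha\,\tau(k_BT)\,\omega]^\theta}{1-\theta}.
\label{Q}
\end{equation}
Let $E_\omega$ be the unique minimizer and $\tau_\omega=\tau(E_\omega)$. Then $Q'=2\tau_\omega$ and $E_\omega\asymp\omega\tau_\omega\asymp Q$. We need to know $\mu$ with vanishing relative error on the frequency scale $1/\tau_\omega$.

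Let $\mathcal N[F]$ be the equilibrium mean of the sum of $F$ over the branch points with $0\le\re t_l<1$. We define
\begin{equation}
w(\omega)=\frac{2\pi\,\omega^{-2-2\zeta}}{S(k)\,\Gamma^2(-\zeta)}\;\mathcal N\big[|B_l|^2\e^{-2\omega\im t_l}\big].
\label{w}
\end{equation}
The images of $\mathbf k$ under the cubic group span the space. Averaging over this group shows that $\mathcal N[|B_l|^2F]\asymp\mathcal N[F]$ for every $F\ge0$ depending only on the energy and on $\im t_l$.

The energy exceeds $E$ with probability at most $\e^{-\beta E+o(E)}$, since $\langle\e^{\beta'H}\rangle<\infty$ for $\beta'<\beta$. Feature (a) then gives an upper bound on $w$, and feature (c) gives the matching lower bound. The result is $\ln w\sim-Q$. For each $\delta>0$, the points with $|E/E_\omega-1|>\delta$ or $\im t_l>(1+\delta)\tau(E)$ contribute only $o(w)$.

The function $w$ is the Laplace transform of a positive measure. Hence $\ln w$ is convex, and its asymptotics may be differentiated. Altogether,
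\begin{equation}
\ln w\sim-Q,\qquad \frac{w(\omega+s/\tau_\omega)}{w(\omega)}\to\e^{-2s},\qquad |w(z)|\le w(\re z)\quad(\re z>0).
\label{wprop}
\end{equation}

To compare $\mu$ with $w$, take any $\varsigma\sim\tau_\omega$ and set
\[
Z=\frac1{\sqrt{2\pi}\,\varsigma}\int\e^{i\omega t-t^2/2\varsigma^2}A(t)\,dt,\qquad
\langle|Z|^2\rangle=S(k)\int\e^{-\varsigma^2(\omega'-\omega)^2}d\mu(\omega').
\]
We first discard the irrelevant energies. Let $\epsilon$ be small.

Energies above $E_\omega/\epsilon$ contribute $o(w)$, because $A$ is bounded for real $t$. For $E\le\epsilon E_\omega$ we shift the contour up by $\tau(\epsilon E_\omega)/2$ and again obtain $o(w)$. This covers $E\le E_0$ as well, since those states form a compact set with a common strip of analyticity. In the remaining range, feature (a) gives $|Z|\le C\e^{-[1-o(1)]\omega\tau(E)}$. By (\ref{Q}), only $|E/E_\omega-1|\le\delta$ matters.

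For these energies, with $\delta<\delta_0/2$, we shift the contour to the top of the strip. Its horizontal parts, and the cuts that begin above $(1+\delta)\tau(E)$, give $O(\e^{-(1+\delta)\omega\tau(E)})$. The mean square of this term is $o(w)$. On the other cuts, equation (\ref{branch}) and Hankel's integral give
\begin{equation}
\frac{\sqrt{2\pi}}{\varsigma\,\Gamma(-\zeta)\,\omega^{1+\zeta}}
\sum_l\e^{i\omega t_l-t_l^2/2\varsigma^2}\big[B_l+o(1)(1+|t_l|/\varsigma)\big].
\label{Z}
\end{equation}
Here the remainder in (\ref{branch}) produces $O(E^{-a}+E^{1/\nu+\zeta-1})=o(1)$, because $\omega\tau\asymp E$. The factor $1+|t_l|/\varsigma$ accounts for the variation of the Gaussian along a cut.

Put $x_l=\re t_l/\varsigma$. The cross terms in the squared modulus of the sum in (\ref{Z}) are bounded by
\[
C\sum_l\e^{-2\omega\im t_l-x_l^2/6}\sum_{l'\ne l}\e^{-(x_l-x_{l'})^2/12}.
\]
By feature (b), the inner sum is arbitrarily small when $\delta$ is small and $\omega$ is large. In the diagonal terms, $|\e^{-t_l^2/2\varsigma^2}|^2=\e^{1+O(\delta)-x_l^2}$. By stationarity, the mean of $\sum_l\e^{-x_l^2}F$ equals $\sqrt\pi\,\varsigma\,\mathcal N[F]$. Letting $\omega\to\infty$ and then $\delta\to0$, we obtain
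\[
\int\e^{-\varsigma^2(\omega'-\omega)^2}d\mu(\omega')\sim\sqrt\pi\,\e\;w(\omega)/\varsigma .
\]

Let $\widehat\mu_\omega$ be the measure $\tau_\omega\mu/w(\omega)$, written in the variable $s=\tau_\omega(\omega'-\omega)$. We apply the last result at $\omega+s_0/\tau_\omega$, with $\varsigma=\tau_\omega$, and use (\ref{wprop}). For every real $s_0$,
\[
\int\e^{-(s-s_0)^2}d\widehat\mu_\omega\to\sqrt\pi\,\e^{1-2s_0}=\int\e^{-(s-s_0)^2-2s}ds .
\]
The continuity theorem for moment generating functions shows that $\e^{-s^2}d\widehat\mu_\omega\to\e^{-s^2-2s}ds$ weakly. We arrive at the local law
\begin{equation}
\tau_\omega\int_\omega^{\omega+s/\tau_\omega}\frac{d\mu(\omega')}{w(\omega')}\to s\qquad(\omega\to\infty),
\label{local}
\end{equation}
locally uniformly in $s>0$. In particular, $\overline S(k,\omega)\sim S(k)w(\omega)$ whenever $h(\omega)\tau_\omega\to0$ sufficiently slowly.

\subsection{Polynomials of high order}\label{poly}

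From now on only (\ref{wprop}) and (\ref{local}) are used. Define $\Omega_n$ by $Q(\Omega_n)=\Lambda n$. By (\ref{Q}), the law (\ref{main}) is equivalent to
\[
b_n\equiv\sqrt{\Delta_n}/\Omega_n\to1/2 .
\]

We work in the variable $x=\omega/\Omega_n$. Let $\mu_n$ be the image of $\mu$, let $\|\cdot\|$ be its $L^2$ norm, and put $w_n(x)=\Omega_nw(\Omega_n|x|)$ and $V=\Lambda|x|^\theta$. Locally uniformly in $x\ne0$, for fixed $\epsilon>0$,
\begin{equation}
w_n(x)=\e^{-nV(x)+o(n)},\qquad \int_x^{x+\epsilon/n}\frac{d\mu_n}{w_n}\sim\frac\epsilon n .
\label{scaled}
\end{equation}

We use the equilibrium distribution for the field $V$ (reference \cite{ST}, section IV.5). This is the probability density
\[
\psi(x)=\frac\theta\pi\int_{|x|}^1\frac{y^{\theta-1}dy}{\sqrt{y^2-x^2}},
\]
which is positive and continuous on $I=\{0<|x|<1\}$. Its potential $g_0(z)=2\int\ln|z-y|\,\psi(y)dy$ is continuous in the plane. For a suitable constant, $g=g_0+{\rm const}$ equals $V$ on $[-1,1]$ and is smaller than $V$ elsewhere on the real axis. Also $g(x+iy)=V(x)+2\pi\psi(x)|y|+o(|y|)$, locally uniformly in $x\in I$.

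Below, $p$ denotes any real polynomial of degree at most $n$, and all estimates are uniform in $p$.

\emph{Global bound.} We first show that
\begin{equation}
|p(z)|^2\le\e^{ng(z)+o(n)}\|p\|^2\qquad\text{for all complex }z .
\label{BM}
\end{equation}
Normalize $p$ so that $p^2\e^{-nV}$ has the maximum 1 on $[-1,1]$, attained, say, at $x_0\ge0$. The maximum principle gives $|p|^2\le\e^{ng}$ everywhere, so we must bound $\|p\|$ from below.

Fix small $\eta,\epsilon>0$ and put $M=\lceil\eta n\rceil$ and $d=\epsilon/n$. Consider the $M$ intervals of length $d$ that start at $x_0+(M+2j)d$, $0\le j<M$. By (\ref{scaled}), each contains a point where $p^2\le\|p\|^2\e^{nV(x_0+3Md)+o(n)}$.

We interpolate $p$ at these points. The moduli of the Lagrange polynomials at $x_0$ add up to at most $(6M)^{M-1}/(M-1)!\le(6\e)^M$. Hermite's formula on the circle $|z-x_0|=1$ bounds the remainder, and we get
\[
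\e^{nV(x_0)/2}\le(6\e)^M\|p\|\,\e^{nV(x_0+3Md)/2+o(n)}+C^n(6Md)^M .
\]
For fixed $\eta$ and small enough $\epsilon$, the last term tends to zero and $V(x_0+3Md)\le V(x_0)+\eta$. Thus $\|p\|\ge\e^{-C\eta n}$ for large $n$, which proves (\ref{BM}).

Summing (\ref{local}) shows that $\ln\mu([\omega,\infty))\sim-Q(\omega)$. Since $g<V$ outside $[-1,1]$ and $g$ grows logarithmically, (\ref{BM}) gives
\begin{equation}
\int_{|x|>1+\epsilon}x^2p^2\,d\mu_n=o(1)\|p\|^2 .
\label{tail}
\end{equation}
Hence $\|xp\|\le[1+o(1)]\|p\|$. The zeros of $p_n$ therefore lie in $|x|\le1+o(1)$. Also, since $\Omega_{n+1}\sim\Omega_n$, the numbers $\sqrt{\Delta_j}/\Omega_n$ are bounded for $j\le n+l$ with $l$ fixed.

\emph{Zeros.} Let $P_n$ be the monic multiple of $p_n$. It has the least norm among monic polynomials of degree $n$. The monic polynomial with zeros at the quantiles of $\psi$ has square at most $\e^{ng_0+o(n)}$ on the real axis, and $\int\e^{ng}d\mu_n\le\e^{o(n)}$. With (\ref{BM}) this gives $|P_n|^2\le\e^{ng_0+o(n)}$ everywhere.

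For any limit distribution of the zeros, its potential minus $g_0$ is thus nonpositive and harmonic off $[-1,1]$, and it vanishes at infinity. By the maximum principle it vanishes identically. The zeros consequently have the limit density $\psi$.

Now put $\mathcal K_n=\sum_{j<n}p_j^2$, and let $\mathsf J$ be the tridiagonal matrix of multiplication by $x$. Then $\int x^l\mathcal K_nd\mu_n=\sum_{j<n}(\mathsf J^l)_{jj}$. The sum of the $l$th powers of the zeros is the same expression for the $n\times n$ truncation of $\mathsf J$. The two sums differ in at most $l$ bounded terms (this argument is taken from reference \cite{Simon}). Therefore
\begin{equation}
n^{-1}\mathcal K_n\,d\mu_n\to\psi\,dx\qquad\text{weakly}.
\label{weak}
\end{equation}

\emph{Local bound.} Let $\|p\|=1$, and let $x_0$ range over a compact part of $(0,1)$; negative $x_0$ are treated by symmetry. Put
\[
F(z)=p^2(z)\,\Omega_nw(\Omega_nz)\,\e^{-n(z-x_0)^2}.
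\]
By (\ref{wprop}) and (\ref{BM}), for each $\epsilon>0$ there is $d>0$ such that
\[
|F(x+iy)|\le\exp\big\{2\pi n[\psi(x_0)+\epsilon]\,|y|-n(x-x_0)^2+o(n)\big\},\qquad |x-x_0|,\,|y|\le2d .
\]
Take a smooth cutoff $0\le\chi\le1$, equal to one on $[-d/2,d/2]$ and supported in $[-d,d]$. Set $\Phi(x)=\chi(x-x_0)F(x)\ge0$ and $\psi_1=\psi(x_0)+2\epsilon$.

For frequencies $|\xi|\ge2\pi n\psi_1$, the Fourier transform of $\Phi$ is $O(\e^{-n/C}|\xi|^{-3})$. To see this, integrate by parts three times and move the part $|x-x_0|\le d/2$ of the contour by $\pm id$. The displayed bound and Cauchy's estimates make every piece exponentially small. Two consequences follow:
\begin{equation}
\Phi(x_0)\le n\psi_1\!\int\Phi\,dx+O(\e^{-n/C}),\qquad
\int|\Phi'|\,dx\le Cn\!\int\Phi\,dx+O(\e^{-n/C}).
\label{band}
\end{equation}
The first is Poisson summation over the points $x_0+j/(n\psi_1)$. For the second, convolve $\Phi$ with a Schwartz kernel of width $1/n$ whose transform equals one for $|\xi|\le2\pi n\psi_1$. This changes $\Phi'$ only by an exponentially small amount.

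We now divide the axis into intervals of length $\epsilon'/n$, use (\ref{scaled}) and the second bound in (\ref{band}), and let $\epsilon'\to0$ slowly. The result is
\begin{equation}
\int\Phi\,\frac{d\mu_n}{w_n}=[1+o(1)]\int\Phi\,dx+O(\e^{-n/C}).
\label{compare}
\end{equation}
The left side is at most $\|p\|^2=1$. The first bound in (\ref{band}) then gives $p^2(x_0)w_n(x_0)\le n[\psi(x_0)+o(1)]$. Maximizing over $p$, we obtain
\begin{equation}
\psi_n\equiv n^{-1}\mathcal K_nw_n\le\psi+o(1)\qquad\text{locally uniformly on }I.
\label{upper}
\end{equation}

Let $\varphi\ge0$ be continuous with compact support in $I$. Integration of (\ref{compare}) against $\sqrt{n/\pi}\,\varphi(x_0)dx_0$ gives
\begin{equation}
\int\varphi\,p^2w_n\,dx=\int\varphi\,p^2d\mu_n+o(1)\|p\|^2 .
\label{transfer}
\end{equation}
By polarization the same holds for products of two polynomials. Equations (\ref{weak}) and (\ref{transfer}) show that $\psi_n\to\psi$ weakly on $I$. Combined with the one-sided bound (\ref{upper}), this gives strong convergence:
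\begin{equation}
\int\varphi\,|\psi_n-\psi|\,dx\to0 .
\label{strong}
\end{equation}

\subsection{Frequency parameters and the accuracy of the closure}

The last step adapts ideas from the proofs of Rakhmanov's theorem for a fixed interval \cite{Rakhmanov,MNT}. Put
\[
\Theta=p_n^2-2x\,p_np_{n-1}+p_{n-1}^2,\qquad\text{so that}\qquad\int\Theta\,d\mu_n=2-2b_n .
\]

Take a closed interval $J\subset I$ and a point $\cos\vartheta\in J$, with $0<\vartheta<\pi$. Let $\Pi=p_n-\e^{i\vartheta}p_{n-1}$. The Christoffel--Darboux formula $\mathcal K_n=b_n(p_n'p_{n-1}-p_np_{n-1}')$ gives
\[
b_n|\Pi|^2(\arg\Pi)'=\mathcal K_n\sin\vartheta .
\]
The polynomial $\Pi$ is real only at the zeros of $p_{n-1}$, which interlace with those of $p_n$. Its phase therefore increases across $J$ by $\pi n[\int_J\psi+o(1)]$. From the Cauchy--Schwarz inequality and (\ref{strong}),
\[
\liminf\,b_n\!\int_J|\Pi|^2w_n\,dx\ge\frac{\sin\vartheta}{\pi}\,\frac{\big(\int_J\sqrt\psi\,\big)^2}{\int_J\psi}.
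\]
On $J$, the function $|\Pi|^2$ differs from $\Theta$ by at most $|J|(p_n^2+p_{n-1}^2)$. We cover the support of $\varphi$ by adjacent intervals $J$ and let their length tend to zero. This yields
\begin{equation}
\liminf\,b_n\!\int\varphi\,\Theta\,w_n\,dx\ge\frac1\pi\int\varphi\sqrt{1-x^2}\,dx .
\label{lower}
\end{equation}

By (\ref{transfer}), $w_ndx$ may be replaced here by $d\mu_n$. We have $\Theta\ge(1-|x|)(p_n^2+p_{n-1}^2)$, so by (\ref{tail}) the negative part of $\Theta$ has a vanishing integral. Letting $\varphi$ increase to one on $I$, we find
\[
\liminf\,b_n(2-2b_n)\ge\tfrac12 .
\]
But $b(2-2b)=\frac12-2(b-\frac12)^2$. Hence $b_n\to1/2$, and statement (i) is proved.

Equation (\ref{main}) gives $\Delta_{n+j}/\Delta_{n+1}\to1$ for each fixed $j$. Every frequency moment of the left side of (\ref{bessel}) is a fixed polynomial in these ratios. The moments thus tend to those of the semicircle law on $[-2,2]$. That law is determined by its moments and has the Fourier transform $J_1(2t)/t$. This proves (ii).

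For (iii), note that $\int\Theta\,d\mu_n\to1$, which is the total mass of $(2/\pi)\sqrt{1-x^2}$. The inequality (\ref{lower}) must therefore be asymptotically an equality for every $\varphi$. Put
\[
X_n(x)=S(k)\,w(\Omega_n|x|)/S_n(k,\Omega_nx).
\]
By (\ref{Sn}) and $b_n\to1/2$, we have $X_n=[1+o(1)]\,\pi\Theta w_n/(2\sqrt{1-x^2})$, locally uniformly on $I$. Hence $X_n\to1$ weakly.

On the other hand, summing (\ref{mass}) over $j<n$ gives $\int(\psi_n/X_n)\,dx\le1$ on the band. For $0\le\varphi\le1$, these two facts and (\ref{strong}) yield
\[
\limsup\int\varphi\,\Big(\sqrt{\psi X_n}-\sqrt{\psi_n/X_n}\Big)^2dx\le1-\int\varphi\,\psi\,dx .
\]
The right side tends to zero as $\varphi$ increases to one, while the left side increases with $\varphi$. So the left side vanishes for every $\varphi$. Since $\psi_n\to\psi>0$ in measure, it follows that $X_n\to1$ in measure on $I$. Together with $\overline S\sim S(k)w$ and $2\sqrt{\Delta_n}\sim\Omega_n$, this proves (iii).

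\section{Summary and concluding remarks}\label{concl}

We have derived the high-order structure of the recurrent relations from the equations of motion of an interacting fluid. The equalization of neighboring time scales and the Bessel form of the relaxation functions, both postulated in reference \cite{MYKH}, are exact in the limit of high order. The closure built on them also converges in the sense of statement (iii). This is a bound on the \emph{relative} error, although over most of the band the spectrum is exponentially small in $n$.

The parameters themselves do not level off. Their ratios tend to one, yet $\Delta_{2n}/\Delta_n\to2^{3+2/\nu}$. For the Lennard-Jones fluid,
\[
\Delta_n(k)\propto T^{7/6}\,n^{19/6}\qquad(n\to\infty).
\]
The coefficient in (\ref{main}) contains only the mass, the temperature and the repulsive core. Each $\Delta_n$ is built from many-particle distribution functions, but its leading term at high order is fixed by a single head-on collision.

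This growth is faster than the free-particle law $\Delta_n=n\Delta_1$, at any fixed wave-number. It is also faster than the law $\Delta_n\propto n^2$ proposed for generic lattice systems \cite{Parker}. There is no conflict with the upper bound in that work, which requires bounded local interactions.

The results have definite limits. The order $n$ tends to infinity at fixed $N$ and volume. The limiting law does not depend on them, but we have not proved that the convergence is uniform in $N$, nor obtained its rate. We therefore do not claim that $n=4$ is already asymptotic, and the empirical values $\delta_4<1$ of reference \cite{MYKH} do not contradict (\ref{main}). Statement (iii) concerns almost all of a growing band, and gives no information at a fixed frequency such as that of the Brillouin peak. Cores softer than $r^{-12}$ and many-body potentials, including the glue potential used for aluminium, are not covered.

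\end{document}
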